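\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{claim}[teo]{Claim}

\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Riemannian foliations in nonpositive curvature]{Solution of the splitting problem for Riemannian foliations in nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


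\begin{abstract}
We prove that a Riemannian foliation of a closed manifold of nonpositive curvature need not split, and can exist even if the universal cover is irreducible. In fact, every surface bundle over the circle with pseudo-Anosov monodromy has a smooth metric of nonpositive curvature whose fibers are equidistant and minimal. The curvature is negative outside finitely many closed geodesics. Hence Zeghib's theorem, which excludes Riemannian foliations in negative curvature, is sharp.

We also prove that each of these bundles has a metric of strictly negative curvature in which all fibers are minimal. Thus a conjecture of Anderson on hyperbolic $3$-manifolds does not extend to variable negative curvature.
\end{abstract}

\maketitle

\section{Introduction}

This section contains the necessary definitions and the statements of the two main results, Theorem \ref{teo-splitting} and Theorem \ref{teo-minimal}. Manifolds and fibers are connected, metrics are $C^{\infty}$ unless they are called singular, and curvature means sectional curvature. The leaves of a foliation have positive dimension and positive codimension.

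\begin{dfn}
A foliation $\F$ of a complete Riemannian manifold $M$ is \emph{Riemannian} if a geodesic that starts orthogonally to a leaf is orthogonal to the leaves at all times. If the normal distribution is integrable, its integral manifolds are the \emph{sections} of $\F$. We say that $\F$ \emph{splits} if its tangent distribution is parallel.
\end{dfn}

By de Rham's theorem, $\F$ splits if and only if the universal cover is a Riemannian product $L\times B$ in which the lifted leaves are the sets $L\times\{b\}$. A Riemannian foliation of codimension one always has sections, namely the normal geodesics. It is called \emph{isoparametric} if each leaf has constant mean curvature (see Heintze, Liu and Olmos \cite{HLO} for the general notion).

Simply connected manifolds of nonpositive curvature have many Riemannian foliations that do not split, such as the horospheres of a hyperbolic space or the orbits of a screw motion of $\R^{3}$. For closed manifolds the known results point in the opposite direction. It follows from an integral formula of Ranjan \cite{Ranjan} that a one-dimensional Riemannian foliation of a closed manifold of nonpositive curvature splits. Foliations of higher dimension were studied by Walczak \cite{Walczak} and Walschap \cite{Walschap92}, \cite{Walschap93}, and in \cite{Zeghib95} Zeghib established the following result: \emph{a closed manifold of negative curvature has no Riemannian foliation.} T\"oben \cite{Toeben} excluded singular leaves for proper singular Riemannian foliations with sections on closed manifolds of nonpositive curvature. Lytchak \cite{Lytchak} then proved that every singular Riemannian foliation of a closed manifold without conjugate points is regular.

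These works leave open the following problem, which we call the \emph{splitting problem}: \emph{does every Riemannian foliation of a closed manifold of nonpositive curvature split? In particular, does Zeghib's theorem hold for closed manifolds of nonpositive curvature with irreducible universal cover?} For comparison, in nonnegative curvature every regular Riemannian foliation with sections splits \cite{Walschap92}.

We show that both answers are negative, even for isoparametric foliations with compact leaves. The definition of a pseudo-Anosov map is recalled in Section \ref{sec-facts}.

\begin{teo}
\label{teo-splitting}
Let $M$ be a closed oriented $3$-manifold that fibers over the circle with pseudo-Anosov monodromy. Then $M$ has a metric with the following properties.
\begin{enumerate}
\item[a)] The fibration is a Riemannian submersion onto a circle.
\item[b)] Every fiber is a minimal surface.
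\item[c)] The curvature is nonpositive. It is negative on all planes at all points outside finitely many closed geodesics, which are orthogonal to the fibers.
\end{enumerate}
In particular the universal cover of $M$ is irreducible, and the fibers form an isoparametric foliation that does not split.
\end{teo}

The normal geodesics of these metrics form a smooth foliation of $M$. By another theorem of Zeghib \cite{Zeghib93}, a metric of constant negative curvature on $M$ does not even admit a continuous foliation by geodesics.

The plan of the proof loosely resembles that of Alexandrino \cite{Alex}. There one starts with sections that are defined only on the regular set, and continues them through the singular set by means of an isoparametric model on a slice. The holonomy along a stratum is under control because it has to respect the walls of this model. We start with the singular solvable metric on $M$, whose fibers have sections outside finitely many singular circles. Since it is now the metric that is singular, the theorems of \cite{Alex} do not apply, and the model has to be inserted by changing the metric on the slice. The stable and unstable prongs play the role of the walls. The model is the polynomial $\mathrm{Re}\,z^{p}$, the Cartan--M\"unzner polynomial of the dihedral Weyl group of order $2p$. It is harmonic, and the length of its gradient is a convex function of $|z|$. The first property gives item b) and the second gives item c).

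Our second result concerns minimal fibers when equidistance is not required.

\begin{dfn}
A fibration of a Riemannian $3$-manifold over the circle is a \emph{minimal fibration} if all its fibers are minimal surfaces.
\end{dfn}

Every fibration of a closed $3$-manifold over the circle is minimal for some metric (see Sullivan \cite{Sullivan}), but this gives no information about the curvature. Anderson \cite{Anderson} conjectured that a closed hyperbolic $3$-manifold contains no one-parameter family of closed minimal surfaces, and so has no minimal fibration; see Wolf and Wu \cite{WW} for a discussion and a partial result. Hass \cite{Hass} and Huang and Wang \cite{HW} found fibered hyperbolic manifolds without minimal fibrations. The next theorem shows that negative curvature by itself is never an obstruction.

\begin{teo}
\label{teo-minimal}
A fibration of a closed oriented $3$-manifold over the circle is minimal for some metric of negative curvature if and only if its monodromy is pseudo-Anosov.
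\end{teo}

Our metrics do not have constant curvature, and Theorem \ref{teo-minimal} does not decide Anderson's conjecture itself.

Theorem \ref{teo-splitting} and its proof also settle the splitting problem in each dimension and codimension, and for foliations without closed leaves.

\begin{cor}
\label{cor-main}
\begin{enumerate}
\item[a)] Let $0<k<n$. There exists a closed $n$-manifold of nonpositive curvature with a $k$-dimensional Riemannian foliation that does not split if and only if $k\geq 2$.
\item[b)] Let $M$ be as in Theorem \ref{teo-splitting} and suppose that $b_{1}(M)\geq 2$. Then $M$ has a metric of nonpositive curvature, negative outside finitely many closed geodesics, with a Riemannian foliation by minimal surfaces all of whose leaves are dense.
\end{enumerate}
\end{cor}

\begin{rem}
By Agol's theorem \cite{Agol}, the underlying manifold of every closed hyperbolic $3$-manifold has a finite cover to which Theorems \ref{teo-splitting} and \ref{teo-minimal} and item b) of Corollary \ref{cor-main} apply. Our proofs do not use the hyperbolization theorem.
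\end{rem}

\begin{rem}
Several ingredients have classical sources. The singular solvable metric is that of Cannon and Thurston \cite{CT}. Cone angles larger than $2\pi$ were smoothed with a convex warping function by Gromov and Thurston \cite{GT}. Gerber and Katok \cite{GK} made pseudo-Anosov maps smooth by slowing them down at the singular points, and our normal flow is slowed down in a similar way. We correct area forms as in Moser \cite{Moser}. Metrics with small fibers also appear in the work of Kozai \cite{Kozai}, who deforms certain singular solvable structures into singular hyperbolic ones. The new point here is that the sign of the curvature can be controlled while the fibers remain equidistant and minimal. This rests on Lemma \ref{lema-gradient} and Lemma \ref{lema-model}.
\end{rem}

In Section \ref{sec-facts} we collect what we need about surface bundles and their curvature. Theorem \ref{teo-splitting} is proved in Section \ref{sec-splitting}, Theorem \ref{teo-minimal} in Section \ref{sec-minimal} and Corollary \ref{cor-main} in Section \ref{sec-cor}.

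\section{Facts about surface bundles}
\label{sec-facts}

The facts about surface homeomorphisms used below can be found in \cite{FM}.

\begin{dfn}[Pseudo-Anosov maps]
\label{dfn-pA}
Let $\Sigma$ be a closed oriented surface of genus at least $2$. An orientation preserving homeomorphism $\varphi$ of $\Sigma$ is \emph{pseudo-Anosov} if there are a number $\lambda>1$, a finite $\varphi$-invariant set $P\subset\Sigma$ and an atlas of oriented charts $(x,y)$ on $\Sigma\setminus P$ such that:
\begin{enumerate}
\item the changes of charts have the form $(x,y)\mapsto\pm(x,y)+\mathrm{const}$;
\item each point of $P$ is a cone point of the metric $dx^{2}+dy^{2}$, of angle $p\pi$ for an integer $p\geq3$ that may depend on the point;
\item in the charts, $\varphi(x,y)=\pm(\lambda x,\lambda^{-1}y)+\mathrm{const}$.
\end{enumerate}
A monodromy is pseudo-Anosov if it is isotopic to such a map.
\end{dfn}

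The set $P$ is not empty, by the Gauss--Bonnet theorem. From a cone point of angle $p\pi$ there start $p$ rays in the $x$-direction, the \emph{horizontal prongs}. Consecutive ones form an angle $\pi$.

\begin{teo}[Nielsen--Thurston]
\label{teo-NT}
An orientation preserving homeomorphism of a closed oriented surface of genus at least $2$ is isotopic to a pseudo-Anosov map, or else one of its positive powers preserves the isotopy class of an essential simple closed curve.
\end{teo}

We also recall that a smooth surface bundle over the circle is determined, up to a diffeomorphism of bundles, by the conjugacy class of its monodromy in the topological mapping class group. It is therefore enough to construct our metrics on some smooth bundle with the given monodromy.

Now let $t:M\to\R/T\Z$ be a smooth bundle whose fibers are closed surfaces, and suppose that $\V:=\ker dt$ is oriented. A \emph{pair} $(h,N)$ on $M$ consists of a metric $h$ on the bundle $\V$ and a vector field $N$ with $dt(N)=1$. We extend $h$ to a symmetric tensor on $M$ by $h(N,\cdot)=0$. The symbols $\langle\,,\rangle$, $\nabla$, $\Hess$, $\dv$ and $\Delta=\dv\nabla$ refer to the fibers with the metric $h$, and $J$ is the positive rotation of $\V$ by a right angle.

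The flow of $N$ identifies $M$ locally with a product, in which $N=\partial_{t}$ and $h$ is a family $h_{t}$ of metrics on a fixed surface. Let $K$ be the Gauss curvature of $h_{t}$. We define self-adjoint endomorphisms $S,A$ of $\V$ and a section $C$ of $\V$ by
\[
2\langle S\,\cdot,\cdot\rangle=\partial_{t}h_{t},\qquad
A=\partial_{t}S+S^{2},\qquad
C=(\nabla_{e_{1}}S)e_{2}-(\nabla_{e_{2}}S)e_{1},
\]
where $e_{1}$, $e_{2}=Je_{1}$ is an $h$-orthonormal frame.

\begin{dfn}[The form of a pair]
The \emph{form} of $(h,N)$ is the quadratic form on $\V\oplus\R$ given by
\[
Q(X,\sigma)=\langle AX,X\rangle+2\sigma\langle C,X\rangle-K\sigma^{2}.
\]
\end{dfn}

This form governs the curvature of $M$ when the fibers are small. For $\epsilon>0$ and a smooth function $F$ on $M$ with $f:=1+\epsilon^{2}F>0$, we set
\[
g_{\epsilon,F}=f^{2}dt^{2}+\epsilon^{2}h,\qquad g_{\epsilon}=g_{\epsilon,0}.
\]
The unit normal field of the fibers is $\nu=N/f$, and each bivector of $M$ can be written uniquely as
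\begin{equation}
\label{eq-bivector}
\xi=\epsilon^{-1}\left(X\wedge\nu-\sigma\,e_{1}\wedge e_{2}\right),\qquad (X,\sigma)\in\V\oplus\R.
\end{equation}
Let $\RR$ be the curvature tensor of $g_{\epsilon,F}$, seen as a symmetric bilinear form on bivectors. Its sign is such that $\RR(u\wedge v,u\wedge v)$ is the sectional curvature if $u,v$ are orthonormal.

\begin{prop}
\label{prop-curvature}
Let $\xi$ be as in \eqref{eq-bivector}.
\begin{enumerate}
\item[a)] The fibers are minimal for $g_{\epsilon,F}$ if and only if $\tr S=0$.
\item[b)] For the metric $g_{\epsilon}$, the map $t$ is a Riemannian submersion, the orbits of $N$ are the normal geodesics, and
\[
-\RR(\xi,\xi)=Q(X,\sigma)+\epsilon^{2}\sigma^{2}\det S.
\]
\item[c)] For the metric $g_{\epsilon,F}$, with $F$ fixed and $\epsilon\to0$, we have uniformly on $M$
\[
-\RR(\xi,\xi)=Q(X,\sigma)+\Hess F(X,X)+O(\epsilon^{2})\,(|X|^{2}+\sigma^{2}).
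\]
\end{enumerate}
\end{prop}

\begin{proof}
The shape operator of a fiber, that is, the covariant derivative of $\nu$ along the fiber, is $S_{f}:=S/f$. This proves a). If $F=0$, then $N$ is the gradient of $t$ and has length one, which gives the first two assertions of b).

The metric $\epsilon^{2}h$ of a fiber has the connection $\nabla$ and the curvature $\epsilon^{-2}K$. Put $\xi_{1}=\epsilon^{-1}X\wedge\nu$ and $\xi_{2}=\epsilon^{-1}e_{1}\wedge e_{2}$. The variation formula for the shape operator under the normal variation $f\nu$, the Codazzi equation and the Gauss equation read
\begin{align*}
\RR(\xi_{1},\xi_{1})&=-\left\langle (f^{-1}\partial_{t}S_{f}+S_{f}^{2})X,X\right\rangle-\epsilon^{-2}f^{-1}\Hess f(X,X),\\
\RR(\xi_{1},\xi_{2})&=\left\langle(\nabla_{e_{1}}S_{f})e_{2}-(\nabla_{e_{2}}S_{f})e_{1},X\right\rangle,\\
\RR(\xi_{2},\xi_{2})&=K-\epsilon^{2}\det S_{f}.
\end{align*}
Since $\xi=\xi_{1}-\sigma\xi_{2}$, the case $f=1$ gives b). Item c) follows because $\Hess f=\epsilon^{2}\Hess F$, and because $f-1$ and $S_{f}-S$ are $O(\epsilon^{2})$ in the $C^{1}$ norm.
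\end{proof}

\section{Proof of Theorem \ref{teo-splitting}}
\label{sec-splitting}

We first construct the model on a slice (Lemmas \ref{lema-gradient} and \ref{lema-model}). Then we insert it along the singular circles (Proposition \ref{prop-first}). Finally we spread some of its negative curvature over the whole fiber (Proposition \ref{prop-second}).

\begin{lema}
\label{lema-gradient}
Let $w$ be a smooth function on an oriented Riemannian surface $(D,h)$. Set $W=\nabla w$ and $E=\frac12|W|^{2}$. On $D\times\R$ consider the pair given by the metric $h$, independent of $t$, and by $N=\partial_{t}+W$. Then $\tr S=\Delta w$, $C=-K\,JW$, and
\begin{align}
\langle AX,X\rangle&=\Hess E(X,X)-K\langle JW,X\rangle^{2},\label{eq-A}\\
Q(X,\sigma)&=\Hess E(X,X)-K\left(\langle JW,X\rangle+\sigma\right)^{2}.\label{eq-Q}
\end{align}
\end{lema}

\begin{proof}
In the product structure defined by $N$, the metric $h_{t}$ is the pullback of $h$ by the local flow of $W$. Hence $S=\nabla W$, which is self-adjoint and has trace $\Delta w$. The derivative of $S$ along $N$ is the Lie derivative
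\[
\mathcal{L}_{W}S=\nabla_{W}S+S\circ\nabla W-\nabla W\circ S=\nabla_{W}S.
\]
Thus $A=\nabla_{W}S+S^{2}$. The Ricci identity on $D$ says that
\begin{equation}
\label{eq-Ricci}
(\nabla_{X}S)Y-(\nabla_{Y}S)X=K\left(\langle Y,W\rangle X-\langle X,W\rangle Y\right).
\end{equation}
For $X=e_{1}$ and $Y=e_{2}$ this is $C=-K\,JW$. Since $\nabla E=SW$, Equation \eqref{eq-Ricci} with $Y=W$ gives
\[
\nabla_{X}\nabla E=(\nabla_{X}S)W+S^{2}X=AX+K\left(|W|^{2}X-\langle X,W\rangle W\right).
\]
The last bracket equals $\langle JW,X\rangle JW$. This proves \eqref{eq-A}, and \eqref{eq-Q} follows from the definition of $Q$.
\end{proof}

We therefore look for a harmonic function with convex energy density $E$ on a surface with $K\leq0$. Outside a small disc it has to agree with the flat cone of angle $p\pi$ and the function given by
\begin{equation}
\label{eq-cone}
h_{p}=ds^{2}+\left(\frac{ps}{2}\right)^{2}d\theta^{2},\qquad w_{p}=\frac{s^{2}}{2}\cos p\theta,\qquad s>0,\ \theta\in\R/2\pi\Z.
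\end{equation}

\begin{lema}
\label{lema-model}
Let $p\geq3$ be an integer and $\rho>0$. There exist a smooth metric $h=dr^{2}+a(r)^{2}d\theta^{2}$ on $\R^{2}$ with $a'\geq1$, a smooth function $w=b(r)\cos p\theta$ on $\R^{2}$ and a number $r_{1}>0$ with the following properties.
\begin{enumerate}
\item[a)] The substitution $s=2a(r)/p$ identifies $\{r\geq r_{1}\}$ with $\{s\geq\rho/2\}$ and takes $(h,w)$ to $(h_{p},w_{p})$.
\item[b)] $K<0$ on the disc $\{r<r_{1}\}$, including its center.
\item[c)] $\Delta w=0$, and $W=\nabla w$ vanishes exactly at the origin.
\item[d)] For $r>0$ we have $\Hess E(X,X)\geq a^{-2}|W|^{2}|X|^{2}$.
\end{enumerate}
\end{lema}

\begin{proof}
Choose a smooth concave function $\chi$ on $[0,\infty)$ with $\chi(0)=0$, $\chi'>0$ on $[0,1)$ and $\chi=1$ on $[1,\infty)$. For instance, on $[0,1)$ let $\chi'(\tau)$ be a suitable multiple of $e^{-1/(1-\tau)}$. By concavity, $\tau\chi'(\tau)\leq\chi(\tau)\leq1$. Put $a_{1}=p\rho/4$ and $m=p^{2}/4-1>0$, and let $a:\R\to\R$ be the solution of
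\[
a'=\sqrt{1+m\,\chi(a^{2}/a_{1}^{2})},\qquad a(0)=0.
\]
The function $a$ is smooth and odd and $a'(0)=1$, so $h$ is smooth at the origin. Define $r_{1}$ by $a(r_{1})=a_{1}$. Differentiating the equation for $a$, we find
\[
K=-\frac{a''}{a}=-\frac{m}{a_{1}^{2}}\,\chi'(a^{2}/a_{1}^{2}).
\]
This proves b). We also obtain
\begin{equation}
\label{eq-bounds}
1\leq a'\leq\frac p2,\qquad 0\leq aa''\leq\frac{p^{2}}{4}-1.
\end{equation}

The function $p/a(r)-p/r$ extends to a smooth odd function on $\R$. For a constant $b_{0}>0$ define
\[
b(r)=b_{0}\,r^{p}\exp\int_{0}^{r}\left(\frac{p}{a(u)}-\frac pu\right)du,\qquad\text{so that}\qquad b'=\frac{pb}{a}.
\]
Then $w$ is the product of $\mathrm{Re}\,z^{p}$, where $z=re^{i\theta}$, with a smooth even function of $r$. Hence $w$ is smooth on $\R^{2}$, and $W=0$ at the origin. For $r\geq r_{1}$ we have $a'=p/2$, so $ds=dr$ and $b'/b=2/s$. We choose $b_{0}$ so that $b=s^{2}/2$ there. This proves a).

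From $ab'=pb$ we get
\[
\Delta w=\left(\frac{(ab')'}{a}-\frac{p^{2}b}{a^{2}}\right)\cos p\theta=0.
\]
Moreover $|W|^{2}=(b')^{2}\cos^{2}p\theta+(pb/a)^{2}\sin^{2}p\theta=v^{2}$, where $v:=pb/a$ is positive for $r>0$. This proves c).

In particular $E=v^{2}/2$ depends only on $r$, so the eigenvalues of its Hessian are $E''$ and $E'a'/a$. Since $v'=v(p-a')/a$, we have
\[
E'\,\frac{a'}{a}=\frac{v^{2}}{a^{2}}\,(p-a')a',\qquad
E''=\frac{v^{2}}{a^{2}}\left((p-a')(2p-3a')-aa''\right).
\]
By \eqref{eq-bounds}, both $p-a'$ and $2p-3a'$ are at least $p/2$, and so both eigenvalues are at least $v^{2}/a^{2}$. This proves d).
\end{proof}

\begin{prop}
\label{prop-first}
Let $\varphi$ be a pseudo-Anosov map. There exist a smooth bundle $t:M\to\R/T\Z$ with monodromy $\varphi$, a pair $(h,N)$ on $M$, a nonempty finite union $\Gamma$ of closed orbits of $N$ and an open set $\Omega\supset\Gamma$ such that:
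\begin{enumerate}
\item[a)] $\tr S=0$ on $M$;
\item[b)] $K<0$ on $\Omega$, $K=0$ on $M\setminus\Omega$, and $|C|\leq c_{1}|K|$ on $M$ for a constant $c_{1}$;
\item[c)] $A$ is positive definite on $M\setminus\Gamma$, and $Q$ is positive definite on $\Omega\setminus\Gamma$;
\item[d)] $Q(X,\sigma)\geq c_{2}\sigma^{2}$ on a neighborhood of $\Gamma$, for a constant $c_{2}>0$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of Definition \ref{dfn-pA} and put $T=\log\lambda$. Let $M_{0}$ be the quotient of $\Sigma\times\R$ by the map $(q,t)\mapsto(\varphi(q),t-T)$, and let $\Gamma_{0}\subset M_{0}$ be the image of $P\times\R$. The pair
\begin{equation}
\label{eq-sol}
h_{t}=e^{2t}dx^{2}+e^{-2t}dy^{2},\qquad N=\partial_{t}
\end{equation}
is invariant under this map, and so it descends to $M_{0}\setminus\Gamma_{0}$. It satisfies
\begin{equation}
\label{eq-sol-values}
S=\mathrm{diag}(1,-1),\qquad A=\Id,\qquad C=0,\qquad K=0.
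\end{equation}
Each fiber of $M_{0}$ is a flat surface with cone points. Since the base circle is compact, there is $\rho>0$ such that, in every fiber, the discs of radius $2\rho$ around the cone points are disjoint and are isometric to discs around the vertex of a flat cone.

\begin{claim}
\label{claim-tube}
Let $q\in P$ have angle $p\pi$ and period $k$ under $\varphi$. Then the tube of radius $\rho$ around the corresponding circle of $\Gamma_{0}$ is the quotient of $\{s<\rho\}\times\R$ by a map of the form
\begin{equation}
\label{eq-holonomy}
(s,\theta,t)\mapsto(s,\theta+2\pi j/p,\,t-kT),\qquad j\in\Z.
\end{equation}
In these coordinates the pair \eqref{eq-sol} is $(h_{p},\partial_{t}+\nabla w_{p})$, with $h_{p}$ and $w_{p}$ as in \eqref{eq-cone}.
\end{claim}

To prove the claim, fix a horizontal prong at $q$. For each $t\in\R$ take the oriented polar coordinates $(s,\theta)$ of \eqref{eq-cone} on the $\rho$-disc around $q$ in $(\Sigma,h_{t})$, with $\theta=0$ on this prong. In a sector at $q$, let $(x,y)$ be a chart that tends to $(0,0)$ at $q$, and set $\bar x=e^{t}x$, $\bar y=e^{-t}y$. Then $\bar x+i\bar y=\pm se^{ip\theta/2}$, so that $w_{p}=(\bar x^{2}-\bar y^{2})/2$. In the coordinates $(\bar x,\bar y,t)$ the field $N$ is
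\[
\partial_{t}+\bar x\,\partial_{\bar x}-\bar y\,\partial_{\bar y}=\partial_{t}+\nabla w_{p}.
\]
Finally, $\varphi^{k}$ is an orientation preserving isometry from $(\Sigma,h_{t})$ to $(\Sigma,h_{t-kT})$. It fixes $q$ and permutes the horizontal prongs, which are the rays $\theta\in(2\pi/p)\Z$. This gives \eqref{eq-holonomy} and proves the claim.

In each tube we now replace the cone disc $\{s<\rho\}$ by the disc $\{2a(r)/p<\rho\}$ of Lemma \ref{lema-model}, and the pair by $(h,\partial_{t}+\nabla w)$. This pair descends to the quotient, because $h$ and $w$ are invariant under the rotation by $2\pi/p$. By item a) of Lemma \ref{lema-model}, it agrees with the old pair where $s\geq\rho/2$. We obtain a smooth bundle $M$ with a smooth pair. A radial homeomorphism between the two discs, equal to the given identification for $s\geq\rho/2$, commutes with rotations. It induces a homeomorphism $M\to M_{0}$ that preserves $t$, and so $M$ has monodromy $\varphi$.

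Let $\Gamma$ be the union of the circles $\{r=0\}$, which are orbits of $N$, and let $\Omega$ be the union of the tubes $\{r<r_{1}\}$. Outside the modified tubes, items a), b) and c) follow from \eqref{eq-sol-values}. Inside them, they follow from Lemma \ref{lema-gradient} and Lemma \ref{lema-model}.

It remains to prove d). On $\{r\leq r_{1}/2\}$ we have $K\leq-k_{0}$ for a constant $k_{0}>0$. By \eqref{eq-Q} and item d) of Lemma \ref{lema-model},
\[
Q(X,\sigma)\geq a(r_{1})^{-2}\langle JW,X\rangle^{2}+k_{0}\left(\langle JW,X\rangle+\sigma\right)^{2}
\geq\tfrac12\min\{a(r_{1})^{-2},k_{0}\}\,\sigma^{2}
\]
for $0<r\leq r_{1}/2$. By continuity this also holds for $r=0$.
\end{proof}

The metrics $g_{\epsilon}$ of this pair still have some positive curvature: by \eqref{eq-sol-values}, the tangent planes of the fibers have curvature $1$ outside $\Omega$. The next step removes it.

\begin{prop}
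\label{prop-second}
Let $M$ and $\Gamma$ be as in Proposition \ref{prop-first}. There exists a pair on $M$, equal to the pair of Proposition \ref{prop-first} near $\Gamma$, such that:
\begin{enumerate}
\item[a)] $\tr S=0$ on $M$;
\item[b)] $Q$ is positive definite on $M\setminus\Gamma$;
\item[c)] $Q(X,\sigma)\geq c\,\sigma^{2}$ on $M$, for a constant $c>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(h,N)$ be the pair of Proposition \ref{prop-first}, let $\mu$ be the area form of its fibers, and let $Z=M\setminus\Omega$. For a smooth function $u$ on $M$, we denote by $I(u)$ the function of $t$ obtained by integrating $u\mu$ over the fibers. The flow of $N$ preserves $\mu$, because $\tr S=0$. Hence $I(Nu)=\frac{d}{dt}I(u)$.

If $I(u)=0$, there is a unique function $\Delta^{-1}u$ whose Laplacian on each fiber is $u$ and for which $I(\Delta^{-1}u)=0$. It is smooth on $M$, since the Laplacians of the fibers form a smooth family of elliptic operators whose kernels are the constants.

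\begin{claim}
\label{claim-psi}
There exist a smooth function $\psi$ on $M$ and a smooth section $Y$ of $\V$, both vanishing near $\Gamma$, such that $\Delta\psi=1$ near $Z$ and $\dv Y=-N\psi$ on $M$.
\end{claim}

To see this, choose a smooth function $\beta\geq0$ with compact support in $\Omega\setminus\Gamma$ and with $I(\beta)>0$ for all $t$. A bump function of $r$ in one of the tubes will do. Choose also a smooth function $\zeta$ that vanishes near $\Gamma$ and equals $1$ near $Z$. Set
\[
\psi_{1}=\zeta\,\Delta^{-1}\left(1-\frac{I(1)}{I(\beta)}\,\beta\right),\qquad
\psi=\psi_{1}-\frac{I(\psi_{1})}{I(\beta)}\,\beta.
\]
Then $\psi=0$ near $\Gamma$, $\Delta\psi=1$ near $Z$, and $I(\psi)=0$. It follows that $I(N\psi)=0$, and we can define $u=-\Delta^{-1}(N\psi)$. On a thin tube around $\Gamma$, the function $u$ is harmonic on each of the discs in which the tube meets the fibers. On each disc there is thus a unique function $u^{*}$ that vanishes at the center and satisfies $\nabla u=J\nabla u^{*}$. It is obtained by integration along the radii, so it is smooth on the tube. Let $\zeta_{1}$ be a smooth function with compact support in the tube and equal to $1$ near $\Gamma$. Then $Y=\nabla u-J\nabla(\zeta_{1}u^{*})$ vanishes near $\Gamma$, and $\dv Y=\Delta u=-N\psi$. The claim is proved.

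For small $\delta\geq0$ we define the pair
\[
h_{\delta}=(1+\delta\psi)\,h\quad\text{on }\V,\qquad N_{\delta}=N+\frac{\delta}{1+\delta\psi}\,Y.
\]
Its tensors $S_{\delta},A_{\delta},C_{\delta},K_{\delta},Q_{\delta}$ depend smoothly on $\delta$ and on the point of $M$. They are independent of $\delta$ on an open neighborhood $U_{0}\subset\Omega$ of $\Gamma$. The area form of $h_{\delta}$ is $(1+\delta\psi)\mu$, and its derivative along the flow of $N_{\delta}$ is $\delta(N\psi+\dv Y)\mu=0$. Therefore $\tr S_{\delta}=0$.

\begin{claim}
\label{claim-positive}
There is an open neighborhood $U_{1}$ of $Z$ such that $Q_{\delta}$ is positive definite on $U_{1}$ for all sufficiently small $\delta>0$.
\end{claim}

Let $U$ be a compact neighborhood of $Z$, disjoint from $\Gamma$, on which $\Delta\psi=1$. On $U$ the formula for a conformal change of metric gives
\[
-K_{\delta}=\frac{-K+\frac12\Delta\log(1+\delta\psi)}{1+\delta\psi}
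=\frac{|K|+\delta/2+O(\delta^{2})}{1+\delta\psi}.
\]
Also $A_{\delta}=A+O(\delta)$ and $C_{\delta}=C+O(\delta)$. By items b) and c) of Proposition \ref{prop-first}, there are constants $\alpha,c_{3}>0$ such that for all small $\delta>0$ we have on $U$, with respect to $h_{\delta}$,
\[
A_{\delta}\geq\alpha\Id,\qquad -K_{\delta}\geq\tfrac14(|K|+\delta),\qquad |C_{\delta}|\leq c_{3}(|K|+\delta).
\]
Let $U_{1}$ be the set of interior points of $U$ at which $|K|<\alpha/(8c_{3}^{2})$. It contains $Z$, because $K=0$ on $Z$. If in addition $\delta<\alpha/(8c_{3}^{2})$, then on $U_{1}$
\[
|C_{\delta}|^{2}\leq c_{3}^{2}(|K|+\delta)^{2}<\frac{\alpha}{4}(|K|+\delta)\leq-\alpha K_{\delta}.
\]
Since $Q_{\delta}(X,\sigma)\geq\alpha|X|^{2}-2|C_{\delta}||X||\sigma|-K_{\delta}\sigma^{2}$, Claim \ref{claim-positive} follows.

The set $M\setminus(U_{0}\cup U_{1})$ is a compact subset of $\Omega\setminus\Gamma$. The form $Q$ is positive definite there, and hence so is $Q_{\delta}$ for small $\delta$. On $U_{0}$ we have $Q_{\delta}=Q$. Thus $(h_{\delta},N_{\delta})$ satisfies b) for small $\delta>0$, and we fix such a $\delta$. Item c) holds near $\Gamma$ by item d) of Proposition \ref{prop-first}, and on the rest of $M$ by b) and compactness.
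\end{proof}

\textbf{Proof of the Theorem}

Take the pair of Proposition \ref{prop-second}, and choose $\epsilon_{0}>0$ so that $\epsilon_{0}^{2}\,|\det S|\leq c/2$ on $M$. Let $0<\epsilon\leq\epsilon_{0}$. By Proposition \ref{prop-curvature}, the metric $g_{\epsilon}$ satisfies items a) and b) of Theorem \ref{teo-splitting}, and the components of $\Gamma$ are closed geodesics orthogonal to the fibers. For every bivector $\xi$ we have
\begin{equation}
\label{eq-final}
-\RR(\xi,\xi)\geq Q(X,\sigma)-\frac c2\,\sigma^{2}\geq\frac12\,Q(X,\sigma).
\end{equation}
The right side is nonnegative on $M$, and it is positive on $M\setminus\Gamma$ if $\xi\neq0$. This proves item c). A nontrivial Riemannian product has a plane of zero curvature at each point. Therefore the universal cover of $M$ is irreducible and the foliation does not split. \qed

\section{Proof of Theorem \ref{teo-minimal}}
\label{sec-minimal}

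Suppose first that the total space $M$ has a metric of negative curvature. Then $M$ is aspherical, and $\pi_{1}(M)$ does not contain $\Z^{2}$, by Preissmann's theorem. Hence the fiber has genus at least $2$. If a positive power of the monodromy preserved the isotopy class of an essential simple closed curve, then this curve would commute with an element of $\pi_{1}(M)$ of nonzero degree over the circle. The two elements would generate $\Z^{2}$. By Theorem \ref{teo-NT}, the monodromy is pseudo-Anosov.

Conversely, suppose that the monodromy is pseudo-Anosov, and take the pair of Proposition \ref{prop-second}.

\begin{claim}
There is a smooth function $F$ on $M$ such that the quadratic form $Q(X,\sigma)+\Hess F(X,X)$ is positive definite at every point of $M$.
\end{claim}

Let $F_{0}$ be a smooth function on $M$ that equals $r^{2}$ near each component of $\Gamma$, where $r$ is the radial coordinate of Lemma \ref{lema-model}. Then $\Hess F_{0}$ is positive definite on $\V$ over an open neighborhood $U$ of $\Gamma$. By item c) of Proposition \ref{prop-second}, the form $Q+\eta\Hess F_{0}$ is positive definite on $U$ for every $\eta>0$. By item b), it is positive definite on the compact set $M\setminus U$ if $\eta$ is small. So $F=\eta F_{0}$ has the required property.

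By the claim, the compactness of $M$ and item c) of Proposition \ref{prop-curvature}, the metric $g_{\epsilon,F}$ has negative curvature for small $\epsilon>0$. Its fibers are minimal, because $\tr S=0$. \qed

\section{Proof of Corollary \ref{cor-main}}
\label{sec-cor}

a) Let $k\geq2$ and let $M$ carry a metric as in Theorem \ref{teo-splitting}. The product $M\times T^{k-2}\times T^{n-k-1}$ with flat tori is closed and has nonpositive curvature. The sets $L\times T^{k-2}\times\{z\}$, where $L$ is a fiber of $M$, form a Riemannian foliation of dimension $k$. Its tangent distribution is not parallel, since the tangent distribution of the fibers of $M$ is not parallel.

The case $k=1$ is due to Ranjan \cite{Ranjan}, and we include the argument for completeness. Let $\F$ be a one-dimensional Riemannian foliation of a closed manifold of nonpositive curvature, with Levi-Civita connection $D$. After passing to a double cover, we may suppose that $\F$ is tangent to a unit vector field $V$. Since $\F$ is Riemannian, $DV$ restricts to a skew-symmetric endomorphism $B$ of $V^{\perp}$. Bochner's integral formula gives
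\[
\int\Ric(V,V)=\int\left((\tr DV)^{2}-\tr(DV\circ DV)\right)=\int|B|^{2}.
\]
Hence $B=0$, and every plane that contains $V$ has curvature zero. Along a unit speed geodesic $\gamma:\R\to M$ normal to $\F$, the Riccati equation for $\kappa=-g(D_{V}V,\gamma')$ now reads $\kappa'+\kappa^{2}=0$. Its only solution defined on all of $\R$ is zero. Thus $D_{V}V=0$, and $V$ is parallel.

\smallskip

b) Take the pair $(h,N)$ of Proposition \ref{prop-second} and fix $0<\epsilon<\epsilon_{0}$, where $\epsilon_{0}$ is as in the proof of Theorem \ref{teo-splitting}. Choose a closed $1$-form $\omega_{1}$ whose cohomology class is not a multiple of $[dt]$. The first cohomology of a tube around a component $\Gamma_{j}$ of $\Gamma$ is spanned by $[dt]$. After adding an exact form, we may thus suppose that $\omega_{1}=d_{j}\,dt$ near $\Gamma_{j}$, for constants $d_{j}$. For small $\delta$ the closed form $\omega=dt+\delta\omega_{1}$ satisfies $\omega(N)>0$, and so
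\[
g=\omega^{2}+\epsilon^{2}h
\]
is a metric on $M$.

On a fixed neighborhood of $\Gamma_{j}$ we have $g=(1+\delta d_{j})^{2}g_{\epsilon_{j}}$, where $\epsilon_{j}=\epsilon/(1+\delta d_{j})$. For small $\delta$ we have $\epsilon_{j}<\epsilon_{0}$. By \eqref{eq-final}, the curvature of $g$ on this neighborhood is nonpositive, and it is negative outside the geodesic $\Gamma_{j}$. On the compact complement of these neighborhoods, $g_{\epsilon}$ has negative curvature, and $g\to g_{\epsilon}$ in the $C^{2}$ norm as $\delta\to0$. Hence $g$ has the required curvature for all small $\delta$.

The vector field $\nu=N/\omega(N)$ has length one and is $g$-dual to $\omega$. Since $\omega$ is closed, it is locally the differential of a Riemannian submersion onto an interval. Therefore $\ker\omega$ is tangent to a Riemannian foliation $\F$. Extend the area form $\mu$ of $h$ to a $2$-form on $M$ by $\mu(N,\cdot)=0$. Then $d\mu=(\tr S)\,dt\wedge\mu=0$. The volume form of $g$ is $\epsilon^{2}\omega\wedge\mu$, and its contraction with $\nu$ is the closed form $\epsilon^{2}\mu$. So $\nu$ has divergence zero, which means that the leaves of $\F$ are minimal.

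Different values of $\delta$ give different lines $\R[\omega]$ in $H^{1}(M;\R)$, and only countably many lines contain a nonzero rational class. We can therefore choose $\delta$ so that the group of periods of $\omega$ is dense in $\R$. The flow of $\nu$ preserves $\omega$ and acts transitively on the set of leaves. It maps a leaf to itself exactly at the times that are periods of $\omega$. Hence every leaf is dense. \qed

\end{document}
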